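# Peripheral rigidity and retracts of complex hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a noncocompact lattice in $\mathrm{PU}(n,1)$, $n\ge 2$, not necessarily arithmetic. We prove that if a homomorphism $\Lambda\to \mathrm{PU}(n,1)$ has discrete image and is injective on a single cusp group, then its image is a lattice. It follows that complex hyperbolic cusp groups are separable but are never virtual retracts, in contrast with the arithmetic real hyperbolic case. For arithmetic $\Lambda$ we determine exactly which subgroups of a cusp group are virtual retracts. An example shows that the obstruction need not be visible in the pro-$p$ completion.

## 1 Introduction

### 1.1 Main results

Realizing a flat or almost flat manifold as a cusp cross-section depends on controlling cusp groups in finite covers. McReynolds [McR, Theorem 1.3] proved that every subgroup of a cusp group of an arithmetic rank one lattice is separable. He used this to classify the cusp cross-sections of arithmetic real, complex and quaternionic hyperbolic orbifolds.

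A stronger form of control is a retraction. A subgroup $H<\Lambda$ is a *virtual retract* if there are a finite index subgroup $\Lambda_0$ containing $H$ and a homomorphism $\Lambda_0\to H$ which is the identity on $H$. A retraction onto a cusp group extends each cover of the cusp to a cover of the manifold *of the same degree*. Separability gives no such control of the degree, or of the number of cusps.

For arithmetic real hyperbolic lattices, cusp groups are virtual retracts. Long and Reid [LR] proved this in low dimensions, and Bergeron, Haglund and Wise [BHW] in general. For lattices in $\mathrm{Sp}(n,1)$, $n\geq 2$, and in $F_4^{-20}$ it fails by property (T). Neither argument applies to $\mathrm{PU}(n,1)$, whose lattices can have many infinite quotients. We settle this case by a rigidity theorem.

Throughout, $n\ge2$. A *vertical translation* is a nontrivial element of the center of a horospherical subgroup of $\mathrm{PU}(n,1)$. Every cusp group contains one.

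**Theorem 1.1 (Peripheral rigidity theorem).** *Let $\Lambda<\mathrm{PU}(n,1)$ be a lattice and $\rho\colon\Lambda\to\mathrm{PU}(n,1)$ a homomorphism with discrete image. Suppose that $\rho(z)$ has infinite order for some vertical translation $z\in\Lambda$.*

*(a) The group $\rho(\Lambda)$ is a lattice.*

*(b) If $\Lambda$ is neat, the covolume of $\rho(\Lambda)$ is at most that of $\Lambda$. Equality holds only if $\rho$ is conjugation by an isometry of $\mathbf H^n_{\mathbf C}$.*

Nothing is assumed about the other cusps, and the image is not assumed to be Zariski dense, nonelementary or geometrically finite. The real hyperbolic analog is false, because of the retractions just mentioned.

**Corollary 1.2.** *A virtual retract of a lattice in $\mathrm{PU}(n,1)$ which contains a vertical translation has finite index. In particular, no cusp group is a virtual retract.*

When $\rho(\Lambda)$ fixes no point at infinity, we prove Theorem 1.1 by the harmonic map method of Siu, in the form given for noncocompact lattices by Koziarz and Maubon [KM]. A retraction onto a cusp group fixes a point at infinity, so that method does not apply to it. We exclude such homomorphisms by the following result, which needs no discreteness. Here $\mathfrak N_{2k+1}$ is the real Heisenberg group of dimension $2k+1$.

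**Theorem 1.3 (Heisenberg quotient theorem).** *Let $\Lambda<\mathrm{PU}(n,1)$ be a lattice. Every homomorphism $\Lambda\to\mathfrak N_{2n-1}$ kills all vertical translations of $\Lambda$.*

Thus a map from a finite volume complex hyperbolic $n$–manifold to a Heisenberg nilmanifold of dimension $2n-1$ has degree zero on every cusp cross-section.

For arithmetic lattices, vertical translations are the only obstruction inside a cusp group.

**Theorem 1.4 (Peripheral retract theorem).** *Let $\Lambda<\mathrm{PU}(n,1)$ be a lattice and $S$ a subgroup of a cusp group of $\Lambda$.*

*(a) $S$ is separable in $\Lambda$.*

*(b) If $\Lambda$ is arithmetic, then $S$ is a virtual retract if and only if it contains no vertical translation.*

Part (a) combines [McR] with the known integrality of complex hyperbolic lattices. The "if" direction of (b) follows from work of Llosa Isenrich and Py [LP]. The "only if" direction is Corollary 1.2.

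The proof of Theorem 1.3 uses positivity, and this cannot be avoided.

**Theorem 1.5.** *There is a torsion free lattice $\Lambda<\mathrm{PU}(2,1)$ with four cusps such that:*

*(a) some homomorphism $\Lambda\to\mathfrak N_5$ with discrete image is injective on every cusp group;*

*(b) for each prime $p\equiv1\pmod 4$, the pro-$p$ completion of every cusp group is a retract of the pro-$p$ completion of $\Lambda$.*

Background is collected in §2. We prove Theorem 1.3 in §3, Theorem 1.1 and Corollary 1.2 in §4, Theorem 1.4 in §5, and Theorem 1.5 in §6.

## 2 Preliminary material

### 2.1 Heisenberg groups and cup products

For a commutative ring $R$, let $\mathfrak N_{2k+1}(R)$ be the set $R^k\times R^k\times R$ with multiplication
$$(x,y,t)(x',y',t')=(x+x',\,y+y',\,t+t'+x\cdot y').$$
We write $\mathfrak N_{2k+1}=\mathfrak N_{2k+1}(\mathbf R)$. If $P$ is a lattice in $\mathfrak N_{2k+1}$, its center $Z(P)$ is its intersection with the center of $\mathfrak N_{2k+1}$. The group $Z(P)$ is infinite cyclic and contains $[P,P]$ with finite index. Every nontrivial normal subgroup of a nilpotent group meets the center. Hence a homomorphism from $P$ to a torsion free group is injective as soon as it is nontrivial on $Z(P)$.

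We use the classical relation between Heisenberg quotients and cup products; see [CT] for its use in the study of Kähler groups. A map $(x,y,t)\colon G\to\mathfrak N_{2k+1}(R)$ is a homomorphism exactly when the $x_i,y_i$ are homomorphisms to $R$ and
$$t(gh)-t(g)-t(h)=\sum_i x_i(g)y_i(h).$$
Given $x$ and $y$, such a function $t$ exists if and only if
$$\sum_{i=1}^k x_i\cup y_i=0\quad\text{in } H^2(G;R).\tag{1}$$
In that case the commutator $[g,h]$ maps to the central element with last coordinate
$$x(g)\cdot y(h)-x(h)\cdot y(g).\tag{2}$$

### 2.2 Cusp groups

We identify $\mathbf H^n_{\mathbf C}$ with the unit ball $B\subset\mathbf C^n$. The stabilizer of $v\in\partial B$ in $\mathrm{PU}(n,1)$ is
$$N_v\rtimes(\mathrm U(n-1)\times\mathbf R^+),\qquad N_v\cong\mathfrak N_{2n-1}.$$

A subgroup of $\mathrm{PU}(n,1)$ is *neat* if, for each of its elements, the eigenvalues in the adjoint representation generate a torsion free subgroup of $\mathbf C^\times$. Neat groups are torsion free. Every finitely generated subgroup has a neat normal subgroup of finite index [Ra, Theorem 6.11].

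**Lemma 2.1.** *Let $\Delta<\mathrm{PU}(n,1)$ be discrete and neat, $P$ a lattice in $\mathfrak N_{2n-1}$, and $\rho\colon P\to\Delta$ a homomorphism which is nontrivial on $Z(P)$. Then $\rho$ is injective and $\rho(P)$ fixes a unique point $v\in\partial B$. Both $\rho(P)$ and $\Delta\cap\mathrm{Stab}(v)$ are lattices in $N_v$.*

*Proof.* Injectivity was noted in §2.1. The discrete nilpotent group $\rho(P)$ is not virtually cyclic, so it is a parabolic group with a unique fixed point $v\in\partial B$. In a discrete group, a parabolic and a loxodromic element have no common fixed point. Therefore $\Delta_v=\Delta\cap\mathrm{Stab}(v)$ lies in $N_v\rtimes\mathrm U(n-1)$.

The group $\rho(P)$ has cohomological dimension $2n-1$, and it acts freely and properly on a horosphere, which is homeomorphic to $\mathbf R^{2n-1}$. The action is therefore cocompact, and so is that of $\Delta_v$. By the generalized Bieberbach theorem [Au], the image of $\Delta_v$ in $\mathrm U(n-1)$ is finite. By neatness it is trivial. $\square$

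### 2.3 Toroidal compactifications

Let $\Lambda$ be a neat noncocompact lattice and $M=B/\Lambda$. Let $P_1,\dots,P_r$ represent the conjugacy classes of cusp groups. Each is a lattice in a horospherical subgroup. Put $Z_j=Z(P_j)$. Every vertical translation of $\Lambda$ is conjugate in $\Lambda$ into some $Z_j$.

The following is due to Ash, Mumford, Rapoport and Tai [AMRT] for arithmetic lattices, and to Mok [Mo] in general.

**Theorem 2.2.** *There is a smooth projective variety $X=M\sqcup D_1\sqcup\dots\sqcup D_r$ with the following properties.*

*(a) The $D_j$ are disjoint smooth divisors, and each is an abelian variety with negative normal bundle.*

*(b) A punctured neighborhood of $D_j$ is the quotient of a horoball by $P_j$. A meridian of $D_j$ generates $Z_j$, and $\pi_1(D_j)=P_j/Z_j$.*

It follows that $\pi_1(X)$ is the quotient of $\Lambda$ by the normal closure of the $Z_j$. Write $[D_j]\in H^2(X;\mathbf R)$ for the Poincaré dual of $D_j$. By (a),
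$$\theta_j=-[D_j]\big|_{D_j}$$
is a Kähler class on $D_j$. By the Thom–Gysin sequence, the classes $[D_j]$ span the kernel of $H^2(X;\mathbf R)\to H^2(M;\mathbf R)$.

### 2.4 Harmonic maps

We need the following result of Koziarz and Maubon [KM, §§1–2].

**Theorem 2.3.** *Let $\Lambda<\mathrm{PU}(n,1)$, $n\ge2$, be a neat lattice, and $\rho\colon\Lambda\to\mathrm{PU}(n,1)$ a homomorphism whose image fixes no point of $\partial B$. Then there is a $\rho$–equivariant harmonic map $f\colon B\to B$ of finite energy on $B/\Lambda$. If $df$ has real rank at least $3$ at some point, then $f$ is holomorphic or antiholomorphic.*

We also use the Schwarz–Pick lemma: a holomorphic map $B\to B$ does not increase complex hyperbolic distances.

## 3 The Heisenberg quotient theorem

The idea is to describe one class in $H^2(X;\mathbf R)$ in two ways. As a short sum of cup products, it has vanishing powers. As a combination of disjoint negative divisors, it has powers of a definite sign.

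*Proof of Theorem 1.3.* Let $\rho=(x,y,t)\colon\Lambda\to\mathfrak N_{2n-1}$ be a homomorphism which does not kill some vertical translation. The target is torsion free, so we may pass to a finite index subgroup and assume that $\Lambda$ is neat. In the notation of §2.3, we may assume $\rho(Z_1)\neq1$.

Since $[P_j,P_j]$ has finite index in $Z_j$, the homomorphisms $x_i,y_i\colon\Lambda\to\mathbf R$ vanish on every $Z_j$. They therefore define classes
$$a_1,\dots,a_{n-1},b_1,\dots,b_{n-1}\in H^1(X;\mathbf R).$$
Let $V$ be their span, and set
$$\omega=\sum_{i=1}^{n-1}a_i b_i\in H^2(X;\mathbf R).$$
As $\dim V\le 2n-2$, any product of more than $2n-2$ elements of $V$ is zero. Thus
$$\omega^n=0,\qquad a\,\omega^{n-1}=0\quad\text{for all }a\in V.\tag{3}$$

Since $M$ is aspherical, (1) says that $\omega$ restricts to zero on $M$. So there are real numbers $c_j$ with
$$\omega=\sum_{j=1}^r c_j[D_j].$$
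The divisors are disjoint, so $\omega|_{D_j}=-c_j\theta_j$. Moreover, for $m\ge1$ and $u\in H^{2n-2m}(X;\mathbf R)$,
$$\int_X u\,\omega^m=(-1)^{m-1}\sum_{j=1}^r c_j^{\,m}\int_{D_j}u\,\theta_j^{\,m-1}.\tag{4}$$

Viewed as an alternating form on $\pi_1(D_1)=P_1/Z_1$, the class $\omega|_{D_1}$ is the form (2). It is nonzero, because $\rho$ is nontrivial on $[P_1,P_1]$. Hence
$$c_1\ne0,\qquad\text{and}\qquad a|_{D_1}\neq0\ \text{ for some }a\in V.\tag{5}$$

**Case 1: $n$ is even.** By (3) and (4),
$$0=\int_X\omega^n=-\sum_j c_j^{\,n}\int_{D_j}\theta_j^{\,n-1}.$$
Every integral on the right is positive, every $c_j^n$ is nonnegative, and $c_1^n>0$. This is a contradiction.

**Case 2: $n$ is odd.** Take $a$ as in (5). Since $X$ is Kähler, $a$ is represented by $\alpha+\bar\alpha$ for a holomorphic $1$–form $\alpha$. This form does not pull back to zero on $D_1$. Let $a'$ be the class of the real form $i(\bar\alpha-\alpha)$. Then $aa'$ is represented by $2i\,\alpha\wedge\bar\alpha$. By (3) and (4),
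$$0=\int_X aa'\,\omega^{n-1}=-\sum_j c_j^{\,n-1}\int_{D_j}2i\,\alpha\wedge\bar\alpha\wedge\theta_j^{\,n-2}.$$
Representing each $\theta_j$ by a Kähler form, we see that every integral on the right is nonnegative, and that the one over $D_1$ is positive. Since $n-1$ is even and $c_1\ne0$, this is again a contradiction. $\square$

## 4 The peripheral rigidity theorem

### 4.1 The neat case

In this subsection $\rho$ satisfies the hypotheses of Theorem 1.1, and both $\Lambda$ and $\Delta=\rho(\Lambda)$ are neat. We use the notation of §2.3, and set
$$M'=B/\Delta,\qquad J=\{\,j:\rho(Z_j)\neq1\,\}.$$
By hypothesis $J$ is nonempty; say $1\in J$.

**Lemma 4.1.** *The group $\Delta$ fixes no point of $\partial B$.*

*Proof.* By Lemma 2.1, a fixed point of $\Delta$ would be the unique fixed point $v$ of $\rho(P_1)$, and $\Delta$ would lie in $N_v\cong\mathfrak N_{2n-1}$. Since $\rho(Z_1)\ne1$, this contradicts Theorem 1.3. $\square$

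Theorem 2.3 now gives a $\rho$–equivariant harmonic map $f\colon B\to B$ of finite energy.

**Lemma 4.2.** *The map $f$ is holomorphic or antiholomorphic, and $df$ is invertible at some point.*

*Proof.* Let $\mathcal H$ be a horosphere preserved by $P_1$. Let $\mathcal H'$ be a horosphere centered at the fixed point $v$ of $\rho(P_1)$, and let $\pi\colon B\to\mathcal H'$ be projection along the geodesics ending at $v$. Then $\pi\circ f$ induces a smooth map
$$\mathcal H/P_1\longrightarrow\mathcal H'/\rho(P_1).$$
By Lemma 2.1, this is a map between closed aspherical $(2n-1)$–manifolds which is an isomorphism on fundamental groups. It is a homotopy equivalence, hence surjective. By Sard's theorem it has rank $2n-1$ somewhere.

So $df$ has rank at least $2n-1\ge3$ at some point, and Theorem 2.3 shows that $f$ is holomorphic or antiholomorphic. The real rank of $df$ is then even, so at that point it is $2n$. $\square$

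After conjugating $\rho$ by complex conjugation if necessary, we may assume that $f$ is holomorphic. It descends to a holomorphic map $F\colon M\to M'$. Let
$$X^\circ=M\cup\bigcup_{j\notin J}D_j .$$

**Lemma 4.3.** *The map $F$ extends to a proper holomorphic map $\bar F\colon X^\circ\to M'$.*

*Proof.* Let $j\notin J$, and let $U$ be a small polydisc about a point of $D_j$ in which $D_j$ is a coordinate hyperplane. The group $\pi_1(U\smallsetminus D_j)$ is generated by a meridian, which $\rho$ kills. So $F|_{U\smallsetminus D_j}$ lifts to a holomorphic map into $B\subset\mathbf C^n$. This lift is bounded, and so extends holomorphically over $U$. The extension has values in the closed ball, and the maximum principle puts them in $B$. Projecting to $M'$ extends $F$ over $U$. These local extensions agree on overlaps by continuity, and they define $\bar F$.

To prove properness, take a sequence leaving every compact subset of $X^\circ$. After passing to a subsequence, it goes out a single cusp $j\in J$. Lift it to points $w_k$ in a horoball preserved by $P_j$, and let $z_j$ generate $Z_j$. Then $d(w_k,z_jw_k)\to0$. By the Schwarz–Pick lemma,
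$$d\big(f(w_k),\rho(z_j)f(w_k)\big)\le d(w_k,z_jw_k)\longrightarrow0 .$$
Since $\rho(z_j)\neq1$, the injectivity radius of $M'$ at the image points tends to zero. These points therefore leave every compact subset of $M'$. $\square$

**Proposition 4.4.** *We have $\mathrm{vol}(M')\le\mathrm{vol}(M)$. If equality holds, then $f$ is an isometry.*

*Proof.* By Remmert's proper mapping theorem, the image of $\bar F$ is a closed analytic subset of the connected manifold $M'$. By Lemma 4.2 it has nonempty interior, so $\bar F$ is surjective. The images of the divisors have measure zero, so $F(M)$ has full measure in $M'$.

By the Schwarz–Pick lemma, all singular values of $dF$ are at most $1$. The area formula gives
$$\mathrm{vol}(M')\le\int_M|\mathrm{Jac}\,F|\le\mathrm{vol}(M).$$
If equality holds, all singular values equal $1$ everywhere. Then $f$ is a local isometry from $B$ to $B$. As $B$ is complete and simply connected, $f$ is an isometry. $\square$

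### 4.2 The proof of Theorem 1.1

For (a), both $\Lambda$ and $\rho(\Lambda)$ are finitely generated. So there is a finite index subgroup $\Lambda'<\Lambda$ such that $\Lambda'$ and $\rho(\Lambda')$ are neat. It contains a power of $z$, so §4.1 applies to $\rho|_{\Lambda'}$. By Proposition 4.4, $\rho(\Lambda')$ is a lattice. Hence so is the discrete group $\rho(\Lambda)$.

For (b), choose a neat normal subgroup $\Delta'$ of finite index in $\rho(\Lambda)$, and put $\Lambda'=\rho^{-1}(\Delta')$. This subgroup is neat because $\Lambda$ is, and
$$[\Lambda:\Lambda']=[\rho(\Lambda):\Delta'].$$
Dividing the inequality of Proposition 4.4 by this index gives the inequality of covolumes.

If equality holds, there is an isometry $g$ with $\rho(\gamma)=g\gamma g^{-1}$ for all $\gamma\in\Lambda'$. Since $\Lambda'$ is normal, for any $\gamma\in\Lambda$ the element $\rho(\gamma)^{-1}g\gamma g^{-1}$ centralizes the lattice $\Delta'$. It is therefore trivial. $\square$

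### 4.3 Corollaries

*Proof of Corollary 1.2.* Let $\rho\colon\Lambda_0\to H$ be a retraction from a finite index subgroup of $\Lambda$. Its image is discrete, and it fixes a vertical translation. By Theorem 1.1(a), $H$ is a lattice. A lattice contained in $\Lambda$ has finite index in $\Lambda$. $\square$

**Corollary 4.5.** *Let $\Lambda<\mathrm{PU}(n,1)$ be a neat noncocompact lattice. An endomorphism of $\Lambda$ either kills every vertical translation or is an automorphism.*

*Proof.* Suppose that the endomorphism $\rho$ does not kill every vertical translation. By Theorem 1.1, $\rho(\Lambda)$ is a lattice whose covolume is at most that of $\Lambda$. Since it lies in $\Lambda$, it equals $\Lambda$. The equality case shows that $\rho$ is injective. $\square$

## 5 Subgroups of cusp groups

### 5.1 Separability

We use two known results.

1. Every lattice in $\mathrm{PU}(n,1)$, $n\ge2$, has a finite index subgroup whose adjoint traces lie in the ring of integers $\mathcal O_k$ of a number field $k$. This is shown in [BU] and [BFMS], using work of Esnault and Groechenig.
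2. Every solvable subgroup of $\mathrm{SL}(m;\mathbb Z)$ is separable [McR, Corollary 3.11(c)].

*Proof of Theorem 1.4(a).* By [McR, Lemma 3.4], it is enough to separate $S\cap\Lambda'$ in a finite index subgroup $\Lambda'$. So we may assume that $\Lambda$ is neat and has adjoint traces in $\mathcal O_k$. Then $S$ is nilpotent.

By Borel density, the complexified adjoint representation of $\Lambda$ is irreducible. By Burnside's theorem, finitely many elements $e_1,\dots,e_s$ of $\mathrm{Ad}(\Lambda)$ form a basis of the full matrix algebra. The map $u\mapsto(\mathrm{Tr}(ue_i))_i$ embeds the $\mathbb Z$–span $L$ of $\mathrm{Ad}(\Lambda)$ in $\mathcal O_k^s$. Thus $L$ is free abelian of finite rank, and $\Lambda$ acts faithfully on it by left multiplication.

Adding the determinant as a one-dimensional summand embeds $\Lambda$ in some $\mathrm{SL}(m;\mathbb Z)$. The subgroup $S$ is separable there, and hence in $\Lambda$. $\square$

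### 5.2 Retractions

Again we use two known results.

1. If $\Lambda<\mathrm{PU}(n,1)$ is a noncocompact arithmetic lattice, it has a neat finite index subgroup for which the Albanese map of $X$ restricts to an immersion on each boundary divisor $D_j$. In particular, each map $H_1(D_j;\mathbb Q)\to H_1(X;\mathbb Q)$ is injective. This is due to Llosa Isenrich and Py [LP], following Eyssidieux [Ey].
2. In a residually finite group, a subgroup which contains a finitely generated virtually abelian virtual retract with finite index is itself a virtual retract [Mi, Theorem 1.4].

*Proof of Theorem 1.4(b).* If $S$ contains a vertical translation, Corollary 1.2 shows that it is not a virtual retract.

Suppose it contains none. Take $\Lambda'<\Lambda$ as in the first result, and put $S'=S\cap\Lambda'$. We may choose the representatives of the cusp groups of $\Lambda'$ so that $S'<P_1$. Since $S'\cap Z_1=1$, the group $S'$ embeds in $P_1/Z_1=H_1(D_1;\mathbb Z)$. Therefore the natural map
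$$q\colon\Lambda'\longrightarrow A=H_1(X;\mathbb Z)/\text{torsion}$$
is injective on $S'$.

Choose $C<A$ so that $q(S')\oplus C$ has finite index in $A$. Apply $q$, project to $q(S')$, and then apply $(q|_{S'})^{-1}$. This is a retraction of the finite index subgroup $q^{-1}(q(S')\oplus C)$ onto $S'$. By the second result, $S$ is a virtual retract of $\Lambda$. $\square$

## 6 An example in complex dimension two

We use the ball quotient of Hirzebruch [Hi]. Let $\zeta=e^{\pi i/3}$, $E=\mathbf C/\mathbb Z[\zeta]$ and $A=E\times E$, with coordinates $(u,w)$. The four elliptic curves
$$T_1=\{w=0\},\quad T_2=\{u=0\},\quad T_3=\{w=u\},\quad T_4=\{w=\zeta u\}$$
meet pairwise only at the origin, and do so transversally. Let $X\to A$ be the blowup of the origin, with exceptional curve $e$, and let $D_j$ be the proper transform of $T_j$.

Then $M=X\smallsetminus\bigcup D_j$ is a finite volume complex hyperbolic manifold with toroidal compactification $X$. Put $\Lambda=\pi_1(M)$. Since $D_j^2=-1$, each cusp group $P_j$ is isomorphic to $\mathfrak N_3(\mathbb Z)$.

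*Proof of Theorem 1.5.* Let $R$ be $\mathbb Z$ or $\mathbb Z_p$. For $c\in R^4$ with $\sum c_j=0$, set
$$\omega_c=\sum_j c_j[T_j]\in H^2(A;R)={\textstyle\bigwedge^2}H^1(A;R).$$
The pullback of $[T_j]$ to $X$ is $[D_j]+[e]$. So $\omega_c$ pulls back to $\sum c_j[D_j]$, which vanishes on $M$. From $T_j^2=0$ and $T_i\cdot T_j=1$ for $i\ne j$, we get
$$\omega_c\cdot T_j=-c_j,\qquad \omega_c^2=-\sum_jc_j^2 .$$

By (1), any expression $\omega_c=\sum_{i=1}^k a_ib_i$ with $a_i,b_i\in H^1(A;R)$ gives a homomorphism $\rho\colon\Lambda\to\mathfrak N_{2k+1}(R)$. If $g,h\in P_j$ map to a basis of $\pi_1(D_j)$, then (2) gives
$$\rho([g,h])=(0,0,\pm c_j).\tag{6}$$

For (a), take $R=\mathbb Z$ and $c=(1,1,-1,-1)$. Every element of $\bigwedge^2\mathbb Z^4$ can be written as $a_1b_1+a_2b_2$. So we obtain $\rho\colon\Lambda\to\mathfrak N_5(\mathbb Z)$. By (6) it is nontrivial on each $Z_j$, and so it is injective on each $P_j$.

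For (b), take $R=\mathbb Z_p$, choose $\iota\in\mathbb Z_p$ with $\iota^2=-1$, and let $c=(1,\iota,-1,-\iota)$. Then $\omega_c^2=0$, so the Pfaffian of $\omega_c$ vanishes. The normal form for alternating forms over a principal ideal domain gives $\omega_c=ab$. We obtain $\rho\colon\Lambda\to\mathfrak N_3(\mathbb Z_p)$, which extends to the pro-$p$ completion $\widehat\Lambda_p$.

Each $c_j$ is a unit. By (2) and (6), the images of $g$ and $h$ form a basis of the abelianization $\mathbb Z_p^2$, so they generate $\mathfrak N_3(\mathbb Z_p)$ topologically. The composite
$$\mathfrak N_3(\mathbb Z_p)\cong\widehat{(P_j)}_p\longrightarrow\widehat\Lambda_p\longrightarrow\mathfrak N_3(\mathbb Z_p)$$
is therefore surjective. Finitely generated profinite groups are Hopfian, so it is an isomorphism. This gives the retraction. $\square$

**Remark.** The group $\mathfrak N_5$ is a horospherical subgroup of $\mathrm{PU}(3,1)$. So for $n=2$, part (a) shows that neither Theorem 1.1 nor Theorem 1.3 extends to the next larger target. Reducing the homomorphism in (b) modulo $p^k$ gives regular covers of $M$ of degree $p^{3k}$ which still have exactly four cusps.

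## 7 Final comment

The results above do not settle the two realization problems which motivate peripheral separability. One is to decide which flat and almost flat manifolds are cross-sections of one-cusped locally symmetric manifolds, as in [McR, Conjecture 1.1(a)]. The other is to decide whether the manifolds excluded in [McR, Theorem 1.2(a)] occur in nonarithmetic complex hyperbolic orbifolds.

For the first problem, Corollary 1.2 shows that retractions onto cusp groups are unavailable in the complex case. For the second, Theorem 1.4(a) and the argument for [McR, Theorem 1.5] reduce it to deciding whether their fundamental groups embed in some lattice of the appropriate dimension.
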